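\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\Hr}{\mathcal H^r}
\title{Generic Oval Billiards by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the billiard on a generic $C^r$ oval, $2\le r\le\infty$, has finitely many periodic orbits of each period, that none of them is degenerate, and that every period has a hyperbolic one. The proof picks, among nearby ovals, one with the largest number of nondegenerate orbits. The same idea shows that, generically, stable and unstable curves are transversal at all of their intersection points.
\end{abstract}

\section{Introduction}

An oval is a simple closed plane curve of class $C^r$, $2\le r\le\infty$, with positive curvature, oriented counterclockwise. A billiard particle travels along its chords and obeys the law of equal angles at each impact. Recording the point of impact and the angle $\theta$ from the tangent to the outgoing chord gives the billiard map $T$, an area preserving $C^{r-1}$ diffeomorphism of the cylinder $A=S^1\times(0,\pi)$ without fixed points (see \cite{bir}, \cite{kat}).

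Dias Carneiro, Oliffson Kamphorst and Pinto-de-Carvalho \cite{dop} showed that, for a generic $C^2$ oval, the periodic orbits of each period are finite in number and nondegenerate, and that one of them is hyperbolic. They also showed that a stable and an unstable curve which meet have, generically, at least one transversal intersection. In this paper we give new proofs of these results and replace ``at least one'' by ``every''.

Generic nondegeneracy goes back to Lazutkin \cite{laz}, and to Petkov and Stojanov \cite{ps1}, \cite{ps2}, \cite{sto}, who also treat nonconvex and higher dimensional domains. The difficulty is that an orbit may hit one boundary point several times, and these impacts cannot be perturbed independently. The usual proof first excludes such orbits, by applying the multijet transversality theorem to each pattern of repetitions, and then applies transversality again to get nondegeneracy. It is the scheme followed in \cite{zha} and, for symplectic billiards, in \cite{bbg}. In \cite{dop} the degenerate orbits are instead treated one at a time, by changing the curvature at an impact selected through an inductive expansion of the trace. The delicate point is then to see that the process ends, since each step may create new orbits.

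We keep from \cite{dop} the idea of changing the curvature without moving the orbit, but we increase the radius of curvature at all the impacts at once. All the contributions then have the same sign, so repeated impacts need no attention. We do this only once, on an oval with the largest possible number of nondegenerate orbits. Such an oval exists, by B\'ezout's theorem, if support functions are restricted to trigonometric polynomials of bounded degree. Neither Sard's theorem nor any transversality theorem is needed. The use of algebraic approximation and B\'ezout's theorem to bound the number of periodic points is due to Artin and Mazur \cite{am}; see also Kaloshin \cite{kal}.

For the invariant curves, the perturbation we use is that of \cite{don} and \cite{dop}. Whether all their intersections are generically transversal was left open in \cite{dop} and \cite{xz}. Baldom\'a, Florio, Leguil and M.-Seara \cite{bfls} recently proved it, in the analytic topology, for the homoclinic points of the maximizing periodic orbits. We treat all pairs of hyperbolic orbits, in the $C^r$ topology. As in \cite{bt} and \cite{bfls}, smooth perturbations are combined with analytic approximations.

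\section{Generic Orbits}

Let $\eta(\varphi)=(\cos\varphi,\sin\varphi)$ and $\tau=\eta'$. Let $\alpha(\varphi)$ be the point of an oval with outer normal $\eta(\varphi)$, and $h=\langle\alpha,\eta\rangle$ the support function. Then
$$\alpha=h\eta+h'\tau,\qquad \alpha'=R\tau,\qquad R=h+h'',$$
where $R$ is the radius of curvature. We identify the space of $C^r$ ovals with
$$\Hr=\{h\in C^r(S^1):\ h+h''>0\}.$$
It is open in $C^r(S^1)$, so it is a Baire space in which the trigonometric polynomials are dense. A property is generic if it holds on a countable intersection of open and dense sets. Section \ref{sec:final} checks that our statements carry over to the space of ovals modulo similarities used in \cite{dop}.

We write the billiard map $T_h$ in the form used by Bialy and Mironov \cite{bm}. Give the coordinates $(\omega,\rho)$ to the line $\{x:\langle x,\eta(\omega)\rangle=\rho\}$, oriented by $\tau(\omega)$. The outgoing $(+)$ and incoming $(-)$ lines at $z=(\varphi,\theta)\in A$ are
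$$L_\pm(z)=\big(\varphi\pm\theta,\ h(\varphi)\cos\theta\pm h'(\varphi)\sin\theta\big).$$
Both maps are bijections from $A$ onto the set of lines crossing the oval, with Jacobian $-R\sin\theta\neq0$, and $T_h=L_-^{-1}\circ L_+$. Hence $T_h$ depends continuously on $h\in\Hr$, in the $C^{r-1}$ topology on compact sets, and it is analytic when $h$ is. A sequence $z_j=(\varphi_j,\theta_j)$ is an orbit if and only if
\begin{equation}\label{eq:orbit}
L_+(z_j)=L_-(z_{j+1})\quad\mbox{for all } j.
\end{equation}
In particular, it remains an orbit under any perturbation which keeps the values of $h$ and $h'$ at the $\varphi_j$.

Next we linearize along an orbit. Let $l_j$ be the length of its $j$-th chord and $\omega_j=\varphi_j+\theta_j=\varphi_{j+1}-\theta_{j+1}$. Given a tangent vector $\xi$ at $z_0$, put
$$DT_h^j\,\xi=(\delta\varphi_j,\delta\theta_j),\qquad u_j=R(\varphi_j)\sin\theta_j\,\delta\varphi_j.$$
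Differentiating $\langle\alpha(\varphi_{j+1})-\alpha(\varphi_j),\eta(\omega_j)\rangle=0$ gives $l_j\,\delta\omega_j=u_j+u_{j+1}$. As $\omega_{j-1}+\omega_j=2\varphi_j$, we obtain the classical Jacobi equation
\begin{equation}\label{eq:jacobi}
(Ju)_j:=\frac{u_{j-1}+u_j}{l_{j-1}}+\frac{u_j+u_{j+1}}{l_j}-\frac{2u_j}{R(\varphi_j)\sin\theta_j}=0 .
\end{equation}
The pair $(u_0,u_1)$ determines $\delta\varphi_0$ and $\delta\omega_0$, hence $\xi$. So $\xi\mapsto u$ is an isomorphism onto the two-dimensional space of solutions of (\ref{eq:jacobi}). It also follows that $DT_h$ maps no nonzero vertical vector to a vertical one, which is the twist property.

\subsection{Periodic Orbits}

Fix $n\ge2$. A fixed point $z$ of $T_h^n$ is nondegenerate if $1$ is not an eigenvalue of $DT_h^n(z)$. Equivalently, $J$ is invertible on the space of $n$-periodic sequences. On this space $J$ is symmetric, with quadratic form
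\begin{equation}\label{eq:form}
Q(u)=\sum_{j=0}^{n-1}\left(\frac{|u_j+u_{j+1}|^2}{l_j}-\frac{2|u_j|^2}{R(\varphi_j)\sin\theta_j}\right).
\end{equation}
Let $U_n$ be the set of $h\in\Hr$ such that all the fixed points of $T_h^n$ are nondegenerate. Our first proposition and its proof are from \cite{dop}.

\begin{prop}\label{prop:open}
$U_n$ is open, and $T_h^n$ has finitely many fixed points if $h\in U_n$.
\end{prop}
\Proof
The exterior angles of a closed polygon add up to at least $2\pi$, and those of a trajectory are $2\min(\theta_j,\pi-\theta_j)$. So the orbit of each fixed point of $T_h^n$ meets the compact set $K=S^1\times[\pi/n,\pi-\pi/n]$. The pairs $(h,z)\in\Hr\times K$ such that $z$ is a degenerate fixed point of $T_h^n$ form a closed set. Its projection to $\Hr$ is therefore closed, and it is the complement of $U_n$. If $h\in U_n$, the fixed points in $K$ form a compact discrete set, so there are finitely many orbits. \qed

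Let $P_d$ be the space of real trigonometric polynomials of degree at most $d$, and let $\nu(h)$ be the number of nondegenerate fixed points of $T_h^n$.

\begin{lemma}\label{lem:perturb}
Let $z$ be a fixed point of $T_h^n$. There is $g\in P_n$ such that $z$ is a nondegenerate fixed point of $T_{h+tg}^n$ for all small $t>0$.
\end{lemma}
\Proof
Let $F\subset S^1$ be the set of distinct values of $\varphi_j$ along the orbit of $z$, and
$$g(\varphi)=\prod_{a\in F}\big(1-\cos(\varphi-a)\big).$$
On $F$ we have $g=g'=0$ and $g''>0$. So for $h+tg$ the orbit and the lengths $l_j$ do not depend on $t$, while each $R(\varphi_j)$ is strictly increasing in $t$. By (\ref{eq:form}), so is $Q(u)$ for every $u\ne0$. By the min-max principle, each of the $n$ eigenvalues of $J$ is strictly increasing, and vanishes for at most one $t$. \qed

We use B\'ezout's theorem in the following form: $k$ polynomial equations of degrees $d_1,\dots,d_k$ in $k$ complex unknowns have at most $d_1\cdots d_k$ solutions with invertible Jacobian matrix (see \cite[\S12.3]{ful}).

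\begin{lemma}\label{lem:bezout}
If $h\in\Hr\cap P_d$ then $\nu(h)\le(9d+9)^n$.
\end{lemma}
\Proof
The fixed points of $T_h^n$ correspond to the solutions of the $2n$ scalar equations (\ref{eq:orbit}), with $j$ taken modulo $n$. The linearized system is $\xi_{j+1}=DT_h\,\xi_j$, so its matrix is invertible at a nondegenerate fixed point. In the unknowns $x_j=e^{i\varphi_j}$, $y_j=e^{i\theta_j}$, the first component of (\ref{eq:orbit}) is $x_jy_jy_{j+1}=x_{j+1}$. The second, multiplied by $(x_jx_{j+1})^dy_jy_{j+1}$, is polynomial of degree at most $3d+3$. The change of unknowns and the nonzero factors keep the Jacobian matrix invertible, and B\'ezout's theorem applies. \qed

\begin{prop}\label{prop:dense}
$U_n$ is dense.
\end{prop}
\Proof
Let $O\subset\Hr$ be open and nonempty, and take $d\ge n$ with $O\cap P_d\neq\emptyset$. By Lemma \ref{lem:bezout}, $\nu$ attains its maximum over $O\cap P_d$ at some $h$. Suppose that $T_h^n$ has a degenerate fixed point $z$, and take $g$ from Lemma \ref{lem:perturb}. For small $t>0$ we have $h+tg\in O\cap P_d$. The $\nu(h)$ nondegenerate fixed points persist, by the implicit function theorem, and stay away from $z$, which is now nondegenerate too. So $\nu(h+tg)>\nu(h)$, a contradiction. Hence $h\in U_n$. \qed

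The next proposition is classical (\cite{bir}, \cite{mac}); we include the argument.

\begin{prop}\label{prop:hyp}
If $h\in U_n$ then $T_h$ has a hyperbolic orbit of minimal period $n$.
\end{prop}
\Proof
By Birkhoff's theorem, for each $m$ coprime to $n$, $0<m<n$, there is an orbit of minimal period $n$ and rotation number $m/n$ which locally maximizes the perimeter among inscribed $n$-gons. The derivative of the perimeter with respect to the arclength position of the $j$-th vertex is $\cos(\varphi_j-\omega_{j-1})-\cos(\omega_j-\varphi_j)$, and its variation at the orbit is $\sin\theta_j\,(Ju)_j$. So $Q$ is the second variation of the perimeter. Being nondegenerate, it is negative definite.

If $DT_h^n$ had an eigenvalue $\mu$ of modulus $1$, then (\ref{eq:jacobi}) would have a complex solution $u\ne0$ with $u_{j+n}=\mu u_j$. Summing $\overline u_j(Ju)_j$ over a period gives $Q(u)=0$. But $|u|=(|u_j|)$ is real and $n$-periodic, so $Q(u)\le Q(|u|)<0$. \qed

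If $h$ belongs to every $U_n$, no periodic orbit has a root of unity as an eigenvalue. In particular both traces $2$ and $-2$ are excluded. So Propositions \ref{prop:open}, \ref{prop:dense} and \ref{prop:hyp} give

\begin{theorem}\label{teo:periodic}
For a generic $C^r$ oval, $2\le r\le\infty$, and for every $n\ge2$, the billiard has finitely many orbits of period $n$. All of them are nondegenerate, as are their iterates, and at least one is hyperbolic.
\end{theorem}

\subsection{Transversality of stable and unstable curves}

We use the stable manifold theorem in the following form (see \cite[Ch.~2]{pm}, and \cite{cfl} for analyticity). Let $p$ be a hyperbolic fixed point of $T_{h_0}^n$. There is a compact neighbourhood $B$ of $p$ such that, for $h$ near $h_0$, $T_h^n$ has a unique fixed point $p_h$ in $B$, which is hyperbolic. The points whose forward $T_h^n$-orbit stays in $B$ form a compact embedded arc of $W^s(p_h)$, with $p_h$ in its interior. This arc varies continuously in the $C^k$ topology when $T_h$ does, $k\geq1$, and it is analytic when $T_h$ is. A vector based on $W^s(p_h)$ is tangent to it if and only if its forward iterates tend to zero, and then they do so exponentially.

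The images $\Gamma_h^s$ of these arcs under a fixed power of $T_h$ will be called a stable family. Unstable families $\Gamma^u_h$ are defined in the same way with $T_h^{-1}$. Note that whether a point belongs to $\Gamma^s_h$, or to $\Gamma_h^u$, depends only on its orbit. As $\Hr\times A$ is second countable, there are countably many families whose arcs cover, by their interiors, all the stable and unstable curves of all the ovals.

A {\em window} for a pair of families $\Gamma^s,\Gamma^u$ consists of an open set $V\subset\Hr$ and a compact rectangle $I\times I'\subset A$ such that, for $h\in V$, the two arcs meet the rectangle in graphs $\theta=\theta^s_h(\varphi)$ and $\theta=\theta^u_h(\varphi)$, $\varphi\in I$, without vertical tangents. The tangencies in the window are the multiple zeros of
$$\Delta_h=\theta_h^u-\theta_h^s .$$
By the twist property, every orbit of tangency has a point $z$ where the common tangent is not vertical, and then $(h,z)$ is interior to a window. By second countability again, countably many windows contain all such pairs $(h,z)$ in their interiors. So we may work in a fixed window.

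\begin{lemma}\label{lem:split}
Let $h\in V$ and let $a$ be a multiple zero of $\Delta_h$. There is $g\in C^\infty(S^1)$ such that $a$ is a simple zero of $\Delta_{h+tg}$ for all small $t>0$.
\end{lemma}
\Proof
Let $z_j=(\varphi_j,\theta_j)$ be the orbit of the tangency point $z_0=(a,\theta_h^s(a))\in W^u(p)\cap W^s(q)$. It is not periodic, since otherwise $z_0=p=q$ and the curves would be transversal there. The common tangent gives a solution $u\neq0$ of (\ref{eq:jacobi}) which decays exponentially as $j\to\pm\infty$. Let $F$ be the finite set of $\varphi$-coordinates of the orbits of $p$ and $q$.

By the twist property, the stable direction is not vertical at some point $q'$ of the orbit of $q$. Near $q'$ the local stable curve is a graph without vertical tangents, and it contains points $z_k\neq q'$ arbitrarily close to $q'$. So there is a $k$ with $\varphi_k\notin F$ and $u_k\neq0$.

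As $\varphi_j$ approaches $F$ when $j\to\pm\infty$, the set $S=\{j:\varphi_j=\varphi_k\}$ is finite, and some closed interval around $\varphi_k$ contains no point of $F$ and no $\varphi_j$ with $j\notin S$. Take $g$ supported in this interval and equal to $(\varphi-\varphi_k)^2$ near $\varphi_k$. The orbits of $p$, $q$ and $z_0$ are the same for $h+tg$, so $a$ is still a zero. The operator in (\ref{eq:jacobi}) becomes
$$J_t=J+c(t)D,\qquad c(t)=\frac2{R(\varphi_k)}-\frac2{R(\varphi_k)+2t}>0,$$
where $D$ is diagonal, with entries $1/\sin\theta_j$ for $j\in S$ and $0$ elsewhere.

Let $v^t$ be the solution of $J_tv=0$ which equals $u$ for $j\le\min S$. It decays as $j\to-\infty$, so it represents the tangent to the perturbed unstable curve. By the recurrence, $v_j^t\to u_j$ for each $j$ as $t\to0$. If the curves are still tangent, $v^t$ also decays as $j\to+\infty$, and the symmetry of $J$ on $\ell^2(\mathbb Z)$ gives
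$$0=\langle J_tv^t,u\rangle-\langle v^t,Ju\rangle=c(t)\sum_{j\in S}\frac{v^t_ju_j}{\sin\theta_j}.$$
This is impossible for small $t>0$, because the sum tends to $\sum_{j\in S}u_j^2/\sin\theta_j>0$. \qed

We now repeat the proof of Proposition \ref{prop:dense}, with Rolle's theorem in the place of B\'ezout's.

\begin{prop}\label{prop:window}
The ovals $h$ such that $\Delta_h$ has no multiple zero in the interior of $I$ are dense in $V$.
\end{prop}
\Proof
Let $O\subset V$ be open and nonempty. The condition $\Delta_h\not\equiv0$ is open and, by Lemma \ref{lem:split}, holds somewhere in $O$. So it holds for a trigonometric polynomial $h_1\in O$. As $\Delta_{h_1}$ is analytic, $I$ is covered by finitely many compact intervals, on each of which some derivative $\Delta_{h_1}^{(k)}$, $k\geq0$, has no zero. The same is true of $\Delta_h$ for all $h$ in an open neighbourhood $O'\subset O$ of $h_1$ in $\mathcal H^\infty$. By Rolle's theorem, the number of zeros of $\Delta_h$ is bounded on $O'$.

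Choose $h\in O'$ with the largest number of simple zeros in the interior of $I$. These persist under small perturbations. If there were also a multiple zero in the interior of $I$, Lemma \ref{lem:split} would give an oval in $O'$ with more simple zeros. \qed

The set of $h\in V$ with a multiple zero in a given compact subinterval of the interior of $I$ is closed in $V$, and so it is nowhere dense by Proposition \ref{prop:window}. The ovals with a tangency form a countable union of such sets. We have proved

\begin{theorem}\label{teo:transversal}
For a generic $C^r$ oval, $2\le r\le\infty$, and any hyperbolic periodic points $p$ and $q$, equal or not, $W^u(p)$ and $W^s(q)$ are transversal at every point where they meet.
\end{theorem}

\section{Final remarks}\label{sec:final}

In \cite{dop} genericity refers to the $C^2$ topology on curves, modulo rigid motions and homotheties. Both theorems hold in that space. First, on a $C^r$ oval $\varphi$ is a $C^{r-1}$ parameter, so $h'=\langle\alpha,\tau\rangle$ is $C^{r-1}$ and $h$ is $C^r$. Conversely, for $h\in\Hr$ the arclength $s=\int R\,d\varphi$ and the unit tangent $\tau(\varphi(s))$ are $C^{r-1}$, so the curve is $C^r$. Both passages are continuous, so $\Hr$ carries the $C^r$ topology of curves up to reparameterization.

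Second, the ovals with a degenerate fixed point of some $T^n$, or with a tangency, form an $F_\sigma$ set with empty interior, invariant under similarities. Normalizing $h$ to have mean $1$ and no first harmonics splits off the homotheties and translations as a direct factor of $\Hr$. The remaining group is compact, so its quotient map is closed. The exceptional classes therefore also form an $F_\sigma$ set with empty interior, and its complement is a countable intersection of open and dense sets.

Finally, the proof of Proposition \ref{prop:dense} never leaves $P_d$. It shows that $U_n\cap P_d$ is open and dense in $\Hr\cap P_d$ for every $d\ge n$. Hence Theorem \ref{teo:periodic} also holds in any Banach space of analytic support functions which embeds continuously in $C^2(S^1)$ and contains the trigonometric polynomials as a dense subspace. We make no such claim for Theorem \ref{teo:transversal}, since Lemma \ref{lem:split} uses a perturbation with small support.

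\end{document}
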